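\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.15in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\hnu}{\hat{\nu}}
\newcommand{\nb}{\overline{\mathfrak n}[\hat{\nu}]}
\newcommand{\one}{\mathbf 1}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cS}{\mathcal S}
\DeclareMathOperator{\Ker}{Ker}

\begin{document}
\title[Presentations of principal subspaces for $A_2^{(2)}$]
{A Short Proof of the Presentations of Principal Subspaces of Higher Level
Standard $A_2^{(2)}$-Modules}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the presentations, due to Calinescu, Penn and
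Sadowski, of the principal subspaces of higher level standard
$A_2^{(2)}$-modules and of the associated virtual subspaces. The proof compares
two spaces of symmetric rational functions by a single induction on partitions.
It also shows that one of the $k+2$ families of level $k$ relations is enough,
and it yields the characters of all the virtual subspaces.
\end{abstract}

\maketitle

\section{Introduction}

Principal subspaces of standard modules for affine Lie algebras go back to
Feigin and Stoyanovsky \cite{FS}. Their presentations were proved by
vertex-algebraic methods for $A_1^{(1)}$ in \cite{CalLM1}--\cite{CalLM2}, for
$A_2^{(1)}$ at higher levels in \cite{S}, and for $A_2^{(2)}$ at level one in
\cite{CalLM4}. A second line of work, including \cite{G}, constructs
quasi-particle bases. In that direction Takenaka \cite{T} obtained a basis and
the character of the principal subspace of $L(k\Lambda_0)$ in type
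$A_{2l}^{(2)}$.

This paper concerns $A_2^{(2)}$ at an arbitrary level $k\geq1$. Calinescu, Penn
and Sadowski \cite{CPS} introduced the \emph{virtual subspaces}
$W_{k,i}=U(\nb)\cdot v_{k,i}$, $0\leq i\leq k$, of which $W_{k,0}$ is the
principal subspace. Their main theorem is that
\[
W_{k,i}\cong U(\nb)/I_{k,i}
\]
for explicit left ideals $I_{k,i}$. Their argument treats all $i$ together. It
combines a minimal counterexample with two nested inductions, and relies on
shifting maps, on analogues $\mathcal Y_i$ of intertwining operators, and on an
analysis of the terms of reordered relations (on which see
Remark~\ref{rem:step}).

We prove this result, for all $k$ and $i$, as Theorem~\ref{main}. Each pair
$(k,i)$ is treated on its own, and none of the tools just listed appears. Nor do
we need a monomial basis of $W_{k,i}$, or the level one presentation. A linear
functional vanishing on $I_{k,i}$ is encoded by a symmetric rational function.
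We set groups of its variables equal, and choose the lexicographically largest
grouping for which the result is nonzero. The relations force this result to
have an explicit factor (Lemma~\ref{divide}), and a product of $k$ level one
matrix coefficients reproduces it (Lemma~\ref{realize}). We subtract and repeat.
The only facts about $A_2^{(2)}$ that we quote are the brackets \eqref{bracket}
and the definition \eqref{vo} of the twisted vertex operator.

The method is not new. The passage to symmetric functions and their filtration
by partitions come from \cite[Section 2.7]{FS}. Vertex operators are used to
fill the quotients of this ``Gordon filtration'' in \cite{FJMMT}. Versions with
poles appear in \cite{FKLMM} and \cite{AKS}, and for twisted fusion products in
\cite{Lin}. Assigning one tensor factor to each column of a partition is the
dual form of the projections in \cite{G}. Our contribution is to apply these
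ideas to the ideals $I_{k,i}$. The apparent obstacle is that the modes of the
single generating field do not commute. Wick's formula (Lemma~\ref{wick})
removes it, and one inequality between degree and charge (Lemma~\ref{ideal})
accounts for the extra generators of $I_{k,i}$.

Sections 2 and 3 set up the level one and level $k$ constructions and define the
ideals. Section 4 contains the two lemmas on specializations, and Section 5
deduces the presentations. In Section 6 we read off the characters and comment
on the argument of \cite{CPS}.

\section{The level one vertex operators}

We use the notation of \cite{CalLM4} and \cite{CPS}. Thus
$L=\Z\alpha_1\oplus\Z\alpha_2$ is the root lattice of $\mathfrak{sl}(3,\C)$,
$\hnu$ is the order four lift of the isometry exchanging $\alpha_1$ and
$\alpha_2$, and $V_L^T$ is the $\hnu$-twisted module of \cite{L}, a level one
standard $A_2^{(2)}$-module. The twisted affinization $\nb$ of the span of the
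positive root vectors has the basis
\[
a_j=x^{\hnu}_{\alpha_1}\Bigl(-\frac14-\frac j2\Bigr)\quad(j\in\Z),\qquad
b_d=\frac12\,x^{\hnu}_{\alpha_1+\alpha_2}\Bigl(-\frac{d+1}2\Bigr)
\quad(d\text{ odd}).
\]
Put $b_d=0$ for even $d$. In this notation the brackets
\cite[Lemma 3.3]{CalLM4} are
\begin{equation}\label{bracket}
[a_j,a_l]=(-1)^j\,b_{j+l},\qquad b_d\text{ is central}.
\end{equation}
In particular $U=U(\nb)$ is generated by the $a_j$. We give $a_j$ \emph{charge}
$1$ and \emph{degree} $j$, and $b_d$ charge $2$ and degree $d$. An element of
charge $n$ and degree $d$ has \emph{weight} $(2d+n)/4$. The subalgebra $\nb_+$
of nonnegative modes is spanned by the basis elements of negative degree.

Set $A(y)=\sum_j a_jy^j$ and $B(y)=\sum_d b_dy^d$, so that the vertex operators
for $\alpha_1$ and $\alpha_1+\alpha_2$ are $x^{-3/4}A(x^{1/2})$ and
$2x^{-1/2}B(x^{1/2})$. By \eqref{bracket},
\begin{equation}\label{aA}
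[a_j,A(y)]=(-y)^{-j}B(y).
\end{equation}
Hence $(y+w)[A(y),A(w)]=0$, and the series
\[
P_n(y_1,\dots,y_n)=\Pi_n\,A(y_1)\cdots A(y_n),\qquad\text{where}\quad
\Pi_n=\prod_{1\leq p<q\leq n}(y_p+y_q),
\]
is symmetric in its variables.

The action on $V_L^T$ is defined (\cite{L}, \cite[Section 2]{CalLM4}) by
\begin{equation}\label{vo}
Y^{\hnu}(\iota(e_{\alpha_1}),x)=\kappa\,E^-(-\alpha_1,x)E^+(-\alpha_1,x)\,
e_{\alpha_1}\,x^{(\alpha_1+\alpha_2)/2-3/4},\qquad \kappa\in\C^\times .
\end{equation}
We write this in coordinates. Let $e=\kappa e_{\alpha_1}$ and
$z_m=\frac2m h_m\otimes t^{-m/2}$ for $m\geq1$, where
$h_m=\frac12(\alpha_1+(-1)^m\alpha_2)$ has square length $1-\frac12(-1)^m$. Then
$V_L^T=\C[z_1,z_2,\dots]\otimes\C[e,e^{-1}]$, and \eqref{vo} becomes
\[
A(y)=\exp\Bigl(\sum_{m\geq1}z_my^m\Bigr)
\exp\Bigl(-\sum_{m\geq1}\frac{2-(-1)^m}{m}\,y^{-m}
\frac{\partial}{\partial z_m}\Bigr)\,e\,y^{e\,\partial/\partial e}.
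\]
Since $\exp\bigl(-\sum_m\frac{2-(-1)^m}{m}w^m\bigr)=(1-w)^2/(1+w)$, we obtain
for $\epsilon\in\{0,1\}$
\begin{equation}\label{levelone}
A(y_1)\cdots A(y_n)\cdot e^\epsilon
=\Omega_\epsilon(y_1,\dots,y_n)\,E(y_1,\dots,y_n)\,e^{n+\epsilon},
\end{equation}
where
\[
\Omega_\epsilon=(y_1\cdots y_n)^\epsilon\prod_{p<q}\frac{(y_p-y_q)^2}{y_p+y_q},
\qquad
E=\exp\Bigl(\sum_{m\geq1}z_m(y_1^m+\cdots+y_n^m)\Bigr).
\]
Here and below, $(y_p+y_q)^{-1}$ with $p<q$ is expanded in nonnegative powers of
$y_q$ whenever it is read as a series.

\section{Higher levels and the ideals $I_{k,i}$}

Fix $k\geq1$ and $0\leq i\leq k$. Let $\epsilon_c=0$ for $1\leq c\leq k-i$ and
$\epsilon_c=1$ for $k-i<c\leq k$. With the diagonal action on
$(V_L^T)^{\otimes k}$, set
\[
v_{k,i}=e^{\epsilon_1}\otimes\cdots\otimes e^{\epsilon_k},\qquad
W_{k,i}=U\cdot v_{k,i},\qquad
f_{k,i}:U\to W_{k,i},\quad a\mapsto a\cdot v_{k,i}.
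\]
The vector $v_{k,i}$ is that of \cite{CPS} multiplied by $\kappa^i$, which does
not affect $W_{k,i}$ or $\Ker f_{k,i}$. By \eqref{levelone},
\begin{equation}\label{levelk}
A(y_1)\cdots A(y_n)\cdot v_{k,i}
=\sum_{S_1\sqcup\cdots\sqcup S_k=\{1,\dots,n\}}\ \bigotimes_{c=1}^k
\Omega_{\epsilon_c}(y_{S_c})\,E(y_{S_c})\,e^{|S_c|+\epsilon_c},
\end{equation}
where $y_S$ is the list of the $y_p$ with $p\in S$.

Let $0\leq r\leq k+1$, $s=k+1-r$ and $t\in\frac14\Z$. In the series
\[
P_s(y_1,\dots,y_s)\,B(y_{s+1})\cdots B(y_{k+1}),
\]
consider the coefficients of the monomials with no negative exponent. Let
$R^0(r|t)$ be the sum of those that have weight $t$; it is a finite sum. Up to
the factor $2^r$, this is the truncated relation called
$R^0(\alpha_1,\alpha_1+\alpha_2,r|t)$ in \cite{CPS} when $r\leq k$, and
$R^0(\alpha_1+\alpha_2|t)$ when $r=k+1$. The left ideal $I_{k,i}$ of $U$ is
generated by
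\begin{enumerate}
\item[(I1)] $\nb_+$;
\item[(I2)] $R^0(r|t)$ for $0\leq r\leq k+1$ and $t\geq(k+1+3r)/4$;
\item[(I3)] $a_0^{\,p}\,b_1^{\,q}$ for $p,q\geq0$ with $p+q=k+1-i$.
\end{enumerate}
It is graded by charge and degree.

\begin{rem}
In \cite{CPS} the relations are extracted from the same product of vertex
operators, but the displayed sums do not show the integer coefficients of
$\Pi_s$. These coefficients have to be understood. For instance, suppose that
the coefficient $2$ of $y_1y_2y_3$ in $\Pi_3$ were replaced by $1$. Then for
$k=2$ the element $R^0(0|\frac54)$ would change by the sum of all
$a_{j_1}a_{j_2}a_{j_3}$ with $j_p\geq-1$ and $j_1+j_2+j_3=1$. This sum does not
annihilate $v_{2,0}$: by \eqref{levelk} it produces $e^2\otimes e$ with
coefficient $6$.
\end{rem}

Let $M=U/U\nb_+$, with cyclic vector $\one$. The central elements $b_d$ with
$d<0$ act as zero on $M$, so $B(y)$ acts as a power series divisible by $y$. Put
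$A^{\geq}(y)=\sum_{j\geq0}a_jy^j$. A \emph{matching} of $\{1,\dots,n\}$ is a
possibly empty set of disjoint pairs $(p,q)$ with $p<q$.

\begin{lem}[Wick's formula]\label{wick}
In $M$ we have
\begin{equation}\label{wickeq}
A(y_1)\cdots A(y_n)\one=\sum_{\pi}\ \prod_{(p,q)\in\pi}
\frac{-y_qB(y_q)}{y_p+y_q}\ \prod_{r\ \mathrm{unmatched}}A^{\geq}(y_r)\,\one,
\end{equation}
where $\pi$ runs over the matchings of $\{1,\dots,n\}$ and the last product is
taken in increasing order of $r$.
\end{lem}

\begin{proof}
The series $A(y_1)-A^{\geq}(y_1)$ annihilates $\one$. By \eqref{aA}, its
commutator with $A(y_q)$ is the central series
\[
\sum_{j<0}(-y_1/y_q)^jB(y_q)=\frac{-y_qB(y_q)}{y_1+y_q}.
\]
Move $A(y_1)-A^{\geq}(y_1)$ to the right and use induction on $n$.
\end{proof}

It follows that $P_s\one$ is a power series, and that
\[
P_s(u,\dots,u)\one=(2u)^{\binom s2}X_s(u),\qquad X_s(u)\in M[[u]].
\]
Indeed, $X_s(u)$ is the right side of \eqref{wickeq} with every variable set
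equal to $u$ and every $y_q/(y_p+y_q)$ replaced by $\frac12$. Its coefficient of
$u^d$ has charge $s$ and degree $d$, and its constant term is $a_0^s\one$.

By definition, $R^0(r|t)\one$ is $2^{\binom s2}$ times the coefficient of $u^d$
in
\begin{equation}\label{relations}
B(u)^rX_s(u)=a_0^sb_1^r\one\,u^r+\cdots,
\qquad s=k+1-r,\quad t=(2d+k+1+r)/4 .
\end{equation}
The bound on $t$ in (I2) says that $d\geq r$. So the generators (I2) give all
the coefficients of the series \eqref{relations}. The leading coefficients show
that (I3) is redundant for $i=0$, in agreement with \cite{CPS}.

\begin{lem}\label{ideal}
Put $\delta(n)=\max(0,\,n-k+i)$.
\begin{enumerate}
\item[(a)] Every element of $U$ of charge $n$ and degree less than $\delta(n)$
lies in $I_{k,i}$.
\item[(b)] $I_{k,i}\subset\Ker f_{k,i}$.
\end{enumerate}
\end{lem}

\begin{proof}
(a) By the Poincar\'e--Birkhoff--Witt theorem, $M$ is spanned by the vectors
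$w\,a_0^pb_1^q\one$, where $w$ is a monomial in the $a_j$ with $j\geq1$ and the
$b_d$ with $d\geq3$. The degree of $w$ is at least its charge. So such a vector,
if it has charge $n$, has degree at least $\max(0,n-p-q)$. Degree less than
$\delta(n)$ therefore forces $p+q\geq k+1-i$, and (I3) applies.

(b) Write $n_c=|S_c|$. Every monomial in the corresponding term of
\eqref{levelk} has total degree at least
$\sum_c\bigl(\binom{n_c}2+\epsilon_cn_c\bigr)$. Each summand is nonnegative and
at least $n_c-1+\epsilon_c$, so the sum is at least $\delta(n)$. Thus every
element of charge $n$ and degree less than $\delta(n)$ annihilates $v_{k,i}$.
This covers (I1) and (I3). In particular $f_{k,i}$ factors through $M$.

When $n=k+1$, some $S_c$ in each term of \eqref{levelk} has at least two
elements. After multiplication by $\Pi_{k+1}$, each term is therefore a power
series divisible by some $y_p-y_q$. Hence $X_{k+1}(u)$ maps to zero in
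$W_{k,i}$. Finally, apply $a_{-1}$ to $P_s\one$, use $a_{-1}\one=0$ and
$[a_{-1},A(y)]=-yB(y)$, and set all the variables equal to $u$. This gives
\begin{equation}\label{lower}
a_{-1}X_s(u)=-s\,u\,B(u)X_{s-1}(u).
\end{equation}
So $u^rB(u)^rX_{k+1-r}(u)$ is a nonzero multiple of $a_{-1}^rX_{k+1}(u)$, and it
also maps to zero. This covers (I2).
\end{proof}

\section{Specialization maps}

Fix a charge $n$, and let $U_n$ be the corresponding component of $U$. Let
$\cD_n$ be the space of linear functionals on $U_n$ that vanish on
$I_{k,i}\cap U_n$ and in all but finitely many degrees. Let $\cE_n\subset\cD_n$
consist of those that also vanish on $\Ker f_{k,i}\cap U_n$. Our aim is to show
that $\cE_n=\cD_n$.

Any $\phi\in\cD_n$ may be viewed as a functional on the charge $n$ part of $M$.
By Lemma~\ref{wick}, the series $\phi(A(y_1)\cdots A(y_n))$ is the expansion of
a rational function
\begin{equation}\label{F}
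F_\phi=\frac{\phi(P_n)}{\Pi_n}
=\sum_\pi\frac{H_\pi(y_1,\dots,y_n)}{\prod_{(p,q)\in\pi}(y_p+y_q)},
\end{equation}
where $\phi(P_n)$ and the $H_\pi$ are polynomials. The function $F_\phi$ is
symmetric because $P_n$ is. It determines $\phi$ because the words
$a_{j_1}\cdots a_{j_n}$ span $U_n$.

Let $\lambda=(\lambda_1\geq\lambda_2\geq\cdots)$ be a partition of $n$. Divide
$y_1,\dots,y_n$ into groups of sizes $\lambda_1,\lambda_2,\dots$, and set every
variable of the $j$-th group equal to $u_j$. Denote the resulting specialization
of a function $F$ by $F[\lambda]$. Since $\Pi_n[\lambda]\neq0$, the function
$F_\phi[\lambda]$ is defined. It is invariant under exchanging $u_j$ and $u_l$
whenever $\lambda_j=\lambda_l$. Let $\cS_\lambda$ be the algebra of polynomials
in the $u_j$ with this invariance. We order partitions of $n$ lexicographically.

Let $N_c$ be the number of parts $\lambda_j\geq c$. For $\lambda_1\leq k$ define
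\begin{equation}\label{Theta}
\Theta_\lambda=\prod_{c=1}^k\Omega_{\epsilon_c}(u_1,\dots,u_{N_c})
=\prod_ju_j^{\delta(\lambda_j)}
\prod_{j<l}\left(\frac{(u_j-u_l)^2}{u_j+u_l}\right)^{\lambda_l}.
\end{equation}
The two expressions agree because $u_j$ occurs in the $c$-th factor exactly when
$c\leq\lambda_j$.

\begin{lem}\label{divide}
Let $\phi\in\cD_n$ and $F=F_\phi$. Suppose that $F[\lambda]\neq0$ and that
$F[\mu]=0$ for all $\mu>\lambda$. Then $\lambda_1\leq k$ and
$F[\lambda]\in\Theta_\lambda\cS_\lambda$.
\end{lem}

\begin{proof}
The denominator $\Pi_n[\lambda]$ is a product of factors $2u_j$ and $u_j+u_l$.
We bound the order of $F[\lambda]$ along the three kinds of hyperplane that
occur in \eqref{Theta}.

\emph{The hyperplanes $u_j=0$.} Let $n=m+s$, and set the last $s$ variables
equal to $u$. Then $\Pi_n$ becomes $(2u)^{\binom s2}Q$, where
$Q=\Pi_m\prod_{p\leq m}(y_p+u)^s$, and $P_n\one$ becomes
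$(2u)^{\binom s2}Q\,A(y_1)\cdots A(y_m)X_s(u)$. Therefore
\[
Q\cdot F(y_1,\dots,y_m,u,\dots,u)
=Q\cdot\phi\bigl(A(y_1)\cdots A(y_m)X_s(u)\bigr),
\]
and the left side lies in $\C[y_1,\dots,y_m,u,u^{-1}]$. Recall that $I_{k,i}$ is
a left ideal. For $s=k+1$ the right side is zero by (I2). So $F$ vanishes when
$k+1$ variables coincide, and $\lambda_1\leq k$. For any $s$, the right side
contains only powers $u^d$ with $d\geq\delta(s)$, by Lemma~\ref{ideal}(a). Take
$s=\lambda_j$ and $u=u_j$, and specialize $y_1,\dots,y_m$ to the other $u_l$.
Since $Q$ does not become divisible by $u_j$, the order of $F[\lambda]$ along
$u_j=0$ is at least $\delta(\lambda_j)$.

\emph{The hyperplanes $u_j+u_l=0$, $j<l$.} A matching has at most $\lambda_l$
pairs joining the $j$-th group to the $l$-th. By \eqref{F}, the pole of
$F[\lambda]$ has order at most $\lambda_l$.

\emph{The hyperplanes $u_j=u_l$, $j<l$.} In the symmetric polynomial
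$\phi(P_n)$, specialize every group except the $l$-th, whose variables we call
$w_1,\dots,w_{\lambda_l}$. Call the result $G$. Up to the names of the
variables, $G|_{w_p=u_j}$ is $\phi(P_n)[\mu]$, where $\mu$ arises from $\lambda$
by replacing the parts $\lambda_j,\lambda_l$ with $\lambda_j+1,1,\dots,1$. Since
$\lambda_j\geq\lambda_l$, we have $\mu>\lambda$, so $G|_{w_p=u_j}=0$.
Differentiate this identity with respect to $u_j$. By symmetry, the
$\lambda_j+1$ variables equal to $u_j$ contribute equally, so
$\partial G/\partial w_p$ also vanishes at $w_p=u_j$. Thus
$\prod_p(w_p-u_j)^2$ divides $G$, and $F[\lambda]$ vanishes to order at least
$2\lambda_l$ along $u_j=u_l$.

By \eqref{Theta}, the quotient $F[\lambda]/\Theta_\lambda$ has no poles, so it
is a polynomial. It lies in $\cS_\lambda$ because $F[\lambda]$ and
$\Theta_\lambda$ both have the required invariance.
\end{proof}

\begin{lem}\label{realize}
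Let $\lambda_1\leq k$ and $g\in\cS_\lambda$. There is $\psi\in\cE_n$ such that
$F_\psi[\lambda]=\Theta_\lambda g$ and $F_\psi[\mu]=0$ for all $\mu>\lambda$.
\end{lem}

\begin{proof}
Consider the products $\prod_{c=1}^kg_c(u_1,\dots,u_{N_c})$, where each $g_c$ is
a symmetric polynomial. Their span is a subalgebra of $\cS_\lambda$. It contains
the power sums in $u_1,\dots,u_{N_c}$ for every $c$. Taking differences, it
contains the power sums in the $u_j$ with $\lambda_j=c$, and these generate
$\cS_\lambda$. By linearity we may therefore assume that $g$ is such a product.

Up to nonzero constants, the coefficients in $E$ of the monomials in the $z_m$
are the products of power sums. These span the symmetric polynomials. So there
is a linear functional $\psi_c$ on $V_L^T$, vanishing on
$\C[z_1,z_2,\dots]e^m$ for $m\neq N_c+\epsilon_c$, with
\[
\psi_c\bigl(E(y_1,\dots,y_{N_c})\,e^{N_c+\epsilon_c}\bigr)
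=g_c(y_1,\dots,y_{N_c}).
\]
Let $\psi$ be the restriction of
$(\psi_1\otimes\cdots\otimes\psi_k)\circ f_{k,i}$ to $U_n$. By \eqref{levelk},
$\psi(A(y_1)\cdots A(y_n))$ is the expansion of
\[
F_\psi=\sum_{\substack{S_1\sqcup\cdots\sqcup S_k=\{1,\dots,n\}\\|S_c|=N_c}}\
\prod_{c=1}^k\Omega_{\epsilon_c}(y_{S_c})\,g_c(y_{S_c}).
\]
Only finitely many degrees occur, so $\psi\in\cE_n$.

A term of this sum survives in $F_\psi[\mu]$ only if each $S_c$ meets each group
of $\mu$ at most once. In that case, counting the variables in the first $j$
groups gives
\[
\mu_1+\cdots+\mu_j\leq\sum_{c=1}^k\min(j,N_c)=\lambda_1+\cdots+\lambda_j
\qquad\text{for all }j.
\]
This is impossible for $\mu>\lambda$. For $\mu=\lambda$ equality holds for all
$j$, so $S_c$ consists of one variable from each of the first $N_c$ groups.
There are $\prod_j\lambda_j!$ such terms, and each specializes to
$\Theta_\lambda g$. Dividing $\psi$ by $\prod_j\lambda_j!$ completes the proof.
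\end{proof}

\section{Presentations of the virtual subspaces}

\begin{thm}\label{main}
For every $k\geq1$ and $0\leq i\leq k$ we have $\Ker f_{k,i}=I_{k,i}$.
\end{thm}

\begin{proof}
We first show that $\cD_n=\cE_n$. Let $\phi\in\cD_n$ be nonzero. Since
$F_\phi[(1,\dots,1)]$ is $F_\phi$ itself, there is a largest partition $\lambda$
of $n$ with $F_\phi[\lambda]\neq0$. By Lemma~\ref{divide}, $\lambda_1\leq k$ and
$F_\phi[\lambda]=\Theta_\lambda g$ for some $g\in\cS_\lambda$. By
Lemma~\ref{realize}, there is $\psi\in\cE_n$ with $F_{\phi-\psi}[\mu]=0$ for all
$\mu\geq\lambda$. By induction on $\lambda$ we get $\phi-\psi\in\cE_n$, and so
$\phi\in\cE_n$.

Now let $a\in U\setminus I_{k,i}$. Some component of $a$, of charge $n$ and
degree $d$ say, lies outside $I_{k,i}$. Since $I_{k,i}$ is graded, there is
$\phi\in\cD_n$, supported in degree $d$, that is nonzero on this component. As
$\phi\in\cE_n$, the charge $n$ part of $a$ does not annihilate $v_{k,i}$.
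Different charges give different total powers of $e$ in \eqref{levelk}, so
$a\cdot v_{k,i}\neq0$. Thus $\Ker f_{k,i}\subset I_{k,i}$. The opposite
inclusion is Lemma~\ref{ideal}(b).
\end{proof}

\section{Remarks on characters and relations}

Grade $W_{k,i}=U/I_{k,i}$ by charge and weight, and let $\chi'_{W_{k,i}}(x,q)$
be its graded dimension, with $x$ recording charge and $q$ recording weight.
Write $(q^2;q^2)_m=\prod_{j=1}^m(1-q^{2j})$.

\begin{cor}
For $0\leq i\leq k$ we have
\[
\chi'_{W_{k,i}}(x,q^4)=\sum_{N_1\geq\cdots\geq N_k\geq0}
\frac{x^{N_1+\cdots+N_k}\,q^{N_1^2+\cdots+N_k^2+2(N_{k-i+1}+\cdots+N_k)}}
{(q^2;q^2)_{N_1-N_2}\cdots(q^2;q^2)_{N_{k-1}-N_k}\,(q^2;q^2)_{N_k}}.
\]
\end{cor}

\begin{proof}
The space $\cD_n$ is the graded dual of the charge $n$ part of $W_{k,i}$, and
$\phi$ is supported in degree $d$ exactly when $F_\phi$ is homogeneous of degree
$d$. Filter $\cD_n$ by the graded subspaces
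$\{\phi: F_\phi[\mu]=0\text{ for all }\mu>\lambda\}$. By Lemmas~\ref{divide}
and~\ref{realize}, the nonzero successive quotients are the spaces
$\Theta_\lambda\cS_\lambda$ with $\lambda_1\leq k$. The degree of
$\Theta_\lambda$ is $\sum_c\bigl(\binom{N_c}2+\epsilon_cN_c\bigr)$. The algebra
$\cS_\lambda$ is the tensor product over $c$ of the algebras of symmetric
polynomials in $N_c-N_{c+1}$ variables, where $N_{k+1}=0$. Since four times the
weight is $2d+n$, the formula follows.
\end{proof}

For $i=0$ and $x=1$, the substitution $r_c=N_c-N_{c+1}$ turns this into the
tadpole Nahm sum of \cite[Conjecture 2]{CPS}. The character of $W_{k,0}$ was
obtained earlier in \cite{T}.

\begin{rem}
By \eqref{relations} and \eqref{lower}, every $R^0(r|t)$ lies in the left ideal
generated by $\nb_+$ and the elements $R^0(0|t')$. Hence $\Ker f_{k,i}$ is
generated by (I1), (I3) and the single family $r=0$ of (I2).
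\end{rem}

\begin{rem}\label{rem:step}
One step of the proof in the arXiv version of \cite{CPS} does not appear to hold
as stated. It asserts that, in certain relations, every summand other than a
distinguished ``balanced'' one lies in $I_{k,i}$ or is a left multiple of some
$a_0^{k-i-j}b_1^j$ with $j\geq1$. For $k=2$ and $i=0$, one of these relations is
\[
R^0\bigl(1\big|\tfrac52\bigr)\one
=2\bigl(a_0^2b_3+2a_2a_0b_1+a_1^2b_1\bigr)\one,
\]
with distinguished term $a_0^2b_3$. The summand $a_1^2b_1$ is not a left
multiple of $a_0b_1$ or $b_1^2$. It is not in $I_{2,0}$ either, since
\eqref{levelk} gives
$a_1^2b_1\cdot v_{2,0}=8(e^2\otimes z_1e^2+z_1e^2\otimes e^2)$. The proof of
Theorem~\ref{main} above does not use this step.
\end{rem}

\end{document}
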